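\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\begin{center}
\Large
Parametric restrictions on quasi-symmetric designs\\ and strongly regular graphs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bagchi's analogue of the Bruck-Ryser-Chowla theorem for quasi-symmetric 2-designs involves a discriminant and p-adic invariants of the block graph, so its use requires a knowledge of that graph. Let $\theta$ be the difference of the two restricted eigenvalues of the graph. We show that the usual parameters already control these invariants at every prime not dividing $\theta$, and in part at the prime $2$ whenever $8\nmid\theta$. This gives restrictions involving the design parameters alone, valid for all non-symmetric 2-designs with congruent intersection numbers. It also gives a new feasibility condition for strongly regular graphs. For example, there is no quasi-symmetric $2-(60,30,58)$ design with intersection numbers $14$ and $18$, no strongly regular graph with parameters $(96,35,10,14)$, $(105,40,15,15)$, $(176,25,0,4)$ or $(352,26,0,2)$, and no generalized quadrangle of order $(10,15)$. No computer calculation is needed.
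\end{abstract}

\section{\textbf{Introduction}}

A \textbf{$2-(v,k,\lambda)$ design} consists of $v$ points and a family of $k$-sets of points, called blocks, such that each pair of points lies in $\lambda\geq 1$ blocks. We assume $2\leq k<v$ and write $l=v-k$. If there are $b$ blocks, $r$ of them through each point, then $bk=rv$ and $r(k-1)=\lambda(v-1)$. Hence the \textbf{order} $\nu=r-\lambda$ satisfies
\begin{equation}\label{order} \nu v(v-1)=bkl. \end{equation}
The design is \textbf{non-symmetric} if $b>v$. Its \textbf{intersection numbers} are the sizes of the pairwise intersections of its blocks. It is \textbf{quasi-symmetric} if there are just two of these, $\lambda_1<\lambda_2$. In that case $\lambda_2-\lambda_1$ is its \textbf{defect}, and its \textbf{block graph} is obtained by joining the blocks which share $\lambda_2$ points.

A \textbf{strongly regular graph} (s.r.g.) with parameters $(b,a,c,d)$ is a graph of degree $a$ on $b$ vertices, neither complete nor empty, in which two adjacent vertices have $c$ common neighbours and two non-adjacent vertices have $d$. On the vectors of sum zero its adjacency matrix has two eigenvalues $\rho>\sigma$, with multiplicities $f,g$. The graph is \textbf{integral} if $\rho,\sigma$ are integers, and we call $\theta=\rho-\sigma$ its \textbf{gap}. Block graphs of quasi-symmetric designs are integral s.r.g.'s.

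In \cite{Bagchi}, Bagchi defined the \textbf{discriminant} $\delta(G)$ and the \textbf{p-adic invariants} $\epsilon_p(G)$ of a connected integral s.r.g. $G$. They are the determinant (modulo squares) and the Hasse invariants of a Gram matrix of the rational $\sigma$-eigenspace. With $(\cdot,\cdot)_p$ denoting the Hilbert symbol, his main result \cite[Theorem 4.2]{Bagchi} reads as follows.

\head{Theorem 1.1}

If a quasi-symmetric 2-design has the connected block graph $G$, then $\nu^{v-1}bv\,\delta(G)$ is a square and, for every prime $p$,
$$(-1,\nu)_p^{\binom{v-1}{2}}(\nu,v)_p=(b,-v)_p\,(-bv,\delta(G))_p\,\epsilon_p(G).$$

The invariants are computed in \cite{Bagchi} for four classes of graphs, and it is shown there that they are not functions of the parameters. So, to exclude a parameter set by Theorem 1.1, one needs the invariants of every s.r.g. with the relevant parameters. Usually these graphs have not been classified, and often it is not known whether any exists. Our purpose is to eliminate the graph from the theorem.

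The closest earlier restrictions which involve only the design parameters come from codes and Smith normal forms. They are due to Calderbank \cite{Cal1,Cal2}, Bagchi \cite{Bagchi92}, Blokhuis and Calderbank \cite{BC} and Skinner \cite{Skinner}. The following consequence of \cite{Cal1} is typical.

\head{Theorem 1.2}

If the intersection numbers of a non-symmetric 2-design all have the same parity, then $4$ divides $\nu$ or $v\equiv\pm1\pmod 8$.

\medskip
The extensions in \cite{BC,Skinner} treat intersection numbers which are congruent modulo a prime power $p^e$ with $e$ odd. See \cite[Section 8.5]{BVM} for a survey with tables, and \cite{Harada} for a recent result on an individual parameter set.

Section 2 is elementary. It attaches a weighted version of an s.r.g. to any non-symmetric 2-design whose intersection numbers are congruent modulo an integer $\mu$. Section 3 collects what we need about quadratic forms. Its last lemma restricts the invariants of a subspace of $\Q^b$ in terms of the denominators of its orthogonal projection.

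In Section 4 we apply this lemma to an eigenspace, or else to the subspace of eigenvectors vanishing at one vertex (Theorem 4.1). From this we deduce the main result, Theorem 4.2, which extends Theorem 1.1 and adds five conditions (a)--(e) on the parameters alone. Conditions (a) and (e) overlap with the results just cited when $p$ divides $\nu$ to an odd power, and we claim no novelty in that case. Conditions (b), (c) and (d) remain effective when $\mu$ is a square, and when $\theta$ is even but not a multiple of $8$. They exclude nine parameter sets on fewer than $100$ points for which we know no earlier non-existence proof, as well as an infinite family.

Theorem 4.1 also restricts the graphs themselves. If $\theta$ is not divisible by $4$ or by a prime $\equiv3\pmod4$, then the multiplicities must satisfy a congruence modulo $4$ (Theorem 4.3). This gives short proofs of the non-existence theorems of \cite{AM} and \cite{BPR}, and it disposes of a number of open cases in Brouwer's tables \cite{Brouwer}. It also excludes infinitely many feasible parameters of triangle-free s.r.g.'s and of generalized quadrangles.

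The facts on quadratic forms used here are classical, and several of the ideas have precedents. Rational equivalence was applied to quasi-symmetric designs by Coster and Haemers \cite{CH}. The special role of the primes dividing $\theta$ is familiar from the work of Brouwer and van Eijl \cite{BE} on $p$-ranks. Determinants of even lattices were used to exclude tight spherical designs by Bannai, Munemasa and Venkov \cite{BMV}, Nebe and Venkov \cite{NV} and Xu \cite{Xu}. Xu also exploits, as we do, the fact that primes $\equiv1\pmod4$ can be ignored. Other recent lattice arguments, for equiangular lines and for one particular s.r.g., are in \cite{GPZ} and \cite{Akiyama}.

\section{\textbf{Elementary restrictions}}

We write $I$, $J$ and $\one$ for the identity matrix, the all-one matrix and the all-one vector, and $X'$ for the transpose of $X$. Let $H_n$ be the space of vectors in $\Q^n$ with sum zero. The p-adic valuation is denoted by $\ord_p$, and the ring of p-adic integers by $\Z_p$. Thus $2\Z_p=\Z_p$ for odd $p$.

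The following is a variant of the strongly regular multigraphs of \cite{Neumaier}.

\head{Definition 2.1} A \textbf{weighted s.r.g.} on $b$ vertices is a symmetric $b\times b$ integer matrix $A$, with zero diagonal and constant row sums, which has exactly two eigenvalues $\rho>\sigma$ on $H_b$, both integers. Its gap is $\theta=\rho-\sigma$. Its \textbf{eigenspaces} are the two corresponding subspaces $V_\rho,V_\sigma$ of $H_b$, of dimensions $f,g$. For an eigenspace $V$, we put
$$s(V)=\frac{\theta\dim V}{b},\qquad V^0=\{u\in V: u_1=0\}.$$

The adjacency matrix of any integral s.r.g. is an example.

\head{Lemma 2.2}

Let $V$ be an eigenspace of a weighted s.r.g., let $E$ be the orthogonal projection of $\Q^b$ onto $V$, and let $s=s(V)$.

(a) We have $\theta E=sJ+C$, where $C$ is a symmetric integer matrix with zero diagonal.

(b) If $\theta$ is odd, then $\ord_2(s)\neq0$.

\head{Proof} : On $H_b$, the matrix $\theta E$ agrees with $A-\sigma I$ if $V=V_\rho$, and with $\rho I-A$ if $V=V_\sigma$. Put $C=A+\sigma(J-I)$ or $C=-A-\rho(J-I)$ accordingly. The symmetric matrix $\theta E-C$ vanishes on $H_b$, so it is a multiple of $J$. Taking traces shows that the multiple is $s$. This proves (a).

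Suppose $\ord_2(s)=0$. The first column $w$ of $\theta E$ then has entries in $\Z_2$, and their sum is zero. Hence $w'w\in2\Z_2$. Since $w'w=\theta^2E_{11}=\theta s$, the gap is even. $\Box$

\head{Theorem 2.3}

Let $D$ be a non-symmetric 2-design with $v\times b$ incidence matrix $N$ and least intersection number $\lambda_1$. Suppose that its intersection numbers are all congruent modulo the positive integer $\mu$. Then
$$A=\frac1\mu\left(N'N-(k-\lambda_1)I-\lambda_1J\right)$$
is a weighted s.r.g. with
$$f=v-1,\qquad g=b-v,\qquad \theta=\frac{\nu}{\mu},\qquad s(V_\rho)=\frac{kl}{\mu v}.$$
The map $u\mapsto N'u$ takes $H_v$ onto $V_\rho$ and multiplies inner products by $\nu$. If the points of the first block are listed first, it takes $H_k\oplus H_l$ onto $V_\rho^0$.

\head{Proof} : Clearly $A$ is a symmetric integer matrix with zero diagonal. Its row sums are constant since $N'N\one=rk\one$. As $NN'=\nu I+\lambda J$ and $N\one=r\one$, the map $N'$ takes $H_v$ into $H_b$ and multiplies inner products by $\nu$. Moreover, $N'N$ acts on the image as the scalar $\nu$. The kernel of $N$ has dimension $b-v$, and it lies in $H_b$ because $\one'N=k\one'$. These two subspaces span $H_b$. So the eigenvalues of $A$ on $H_b$ are $\sigma=(\lambda_1-k)/\mu$ and $\rho=\sigma+\nu/\mu$. They are rational algebraic integers, hence integers. The value of $s(V_\rho)$ follows from (\ref{order}). Finally, the first co-ordinate of $N'u$ is the sum of $u$ over the first block. $\Box$

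\medskip
We call $A$ the \textbf{weighted block graph} of $D$. When $D$ is quasi-symmetric and $\mu$ is its defect, $A$ is the adjacency matrix of the block graph.

\section{\textbf{Hilbert symbols and even matrices}}

We use the following facts from \cite[Chapters III and IV]{Serre}. The Hilbert symbol $(x,y)_p=\pm1$ is symmetric, is multiplicative in each variable, and satisfies $(x,x)_p=(-1,x)_p$. For odd $p$ it equals $1$ on pairs of p-adic units. For 2-adic units $u,w$, we have $(u,w)_2=-1$ just when $u\equiv w\equiv3\pmod4$, and $(2,u)_2=-1$ just when $u\equiv\pm3\pmod8$. We put
$$\chi(x)=(-1,x)_2 .$$
Thus $\chi(x)=\pm1$ is congruent modulo $4$ to the \textbf{odd part} $2^{-\ord_2(x)}x$ of $x$. For positive rational $x$, it follows that
\begin{equation}\label{chi}\chi(x)=\prod_{p\equiv3\ (\mathrm{mod}\ 4)}(-1)^{\ord_p(x)}.\end{equation}

Let $U$ be a positive definite rational inner product space, and let $\mathrm{diag}(d_1,\ldots,d_n)$ be the Gram matrix of an orthogonal basis. Put
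$$\delta(U)=\prod_i d_i,\qquad \epsilon_p(U)=\prod_{i<j}(d_i,d_j)_p.$$
Equations involving $\delta$ are always read modulo non-zero rational squares. Then neither invariant depends on the basis, and $\epsilon_p(U)$ may be computed from any orthogonal basis over $\Q_p$. For a weighted s.r.g. $G$ we put $\delta(G)=\delta(V_\sigma)$ and $\epsilon_p(G)=\epsilon_p(V_\sigma)$, in agreement with \cite{Bagchi}.

Let $U[c]$ denote $U$ with its inner product multiplied by $c>0$. The definitions give
\begin{eqnarray}
\epsilon_p(U\oplus W)&=&\epsilon_p(U)\,\epsilon_p(W)\,(\delta(U),\delta(W))_p,\label{sum}\\
\epsilon_p(U[c])&=&(-1,c)_p^{\binom n2}\,(c,\delta(U))_p^{n-1}\,\epsilon_p(U).\label{scale}
\end{eqnarray}

\head{Lemma 3.1}

In the situation of Theorem 2.3, we have
$$\delta(V_\rho)=\nu^{v-1}v,\qquad \delta(V_\rho^0)=\nu^vkl,\qquad \delta(V_\sigma)=\nu^{v-1}bv.$$
Also, $\epsilon_p(V_\rho)=\alpha_p$ and $\epsilon_p(V_\rho^0)=\beta_p$, where
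\begin{eqnarray*}
\alpha_p&:=&(-1,\nu)_p^{\binom{v-1}{2}}\,(\nu,v)_p^{v}\,(-1,v)_p,\\
\beta_p&:=&(-1,\nu)_p^{\binom{v-2}{2}}\,(\nu,kl)_p^{v-1}\,(-1,kl)_p\,(k,l)_p.
\end{eqnarray*}

\head{Proof} : From $\Q^n=H_n\oplus\Q\one$ and (\ref{sum}), we get $\delta(H_n)=n$ and $\epsilon_p(H_n)=(-1,n)_p$. Now apply (\ref{sum}) and (\ref{scale}) to $V_\rho\cong H_v[\nu]$ and $V_\rho^0\cong(H_k\oplus H_l)[\nu]$. The value of $\delta(V_\sigma)$ comes from $\Q^b=\Q\one\oplus V_\rho\oplus V_\sigma$. $\Box$

\head{Definition 3.2} Let $\theta$ be a positive integer, and let $U$ have dimension $n$. For an odd prime $p$, we call $U$ \textbf{$\theta$-admissible at $p$} if it satisfies (A0) below. We call it \textbf{$\theta$-admissible at $2$} if it satisfies (A1), (A2) and (A3).

\begin{flushleft}
(A0) If $p\nmid\theta$, then $\ord_p\,\delta(U)$ is even and $\epsilon_p(U)=1$.\\
(A1) If $8\nmid\theta$, then $\ord_2\,\delta(U)\equiv n\pmod2$.\\
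(A2) If $4\nmid\theta$, then $n$ is even and $\chi(\delta(U))=(-1)^{n/2}$.\\
(A3) If $2\nmid\theta$, then $\epsilon_2(U)=(-1)^{\binom{n/2}{2}}(2,\delta(U))_2$.
\end{flushleft}

Call a symmetric matrix \textbf{$p$-even} if its entries are in $\Z_p$ and its diagonal entries are in $2\Z_p$. If $M$ is $p$-even and $Y$ is a matrix over $\Z_p$, then $Y'MY$ is $p$-even. The next lemma is a standard consequence of the Jordan decomposition.

\head{Lemma 3.3}

Let $M$ be the Gram matrix of a basis of $U$. If $M$ and $\theta M^{-1}$ are both $p$-even, then $U$ is $\theta$-admissible at $p$.

\head{Proof} : The hypothesis is unaffected when $M$ is replaced by $T'MT$ with $T\in GL_n(\Z_p)$. For odd $p$, we may make $M$ diagonal in this way \cite[Chapter 8]{Cassels}. If $p\nmid\theta$, the diagonal entries must be units, and (A0) follows.

For $p=2$, we may make $M$ a direct sum of blocks
$$2^j(u),\qquad 2^j\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad 2^j\begin{pmatrix}2&1\\1&2\end{pmatrix},$$
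where $u$ is a unit and $j\geq0$ depends on the block \cite[Chapter 8, Lemma 4.1]{Cassels}. Put $t=\ord_2(\theta)$. By the hypothesis, a block of size one has $1\leq j\leq t-1$, and a block of size two has $0\leq j\leq t$. A block of size two has determinant $-4^j$ or $3\cdot4^j$.

If $t\leq2$, every block of size one has $j=1$. The number of such blocks has the parity of $n$, which proves (A1). If $t\leq1$, there are no such blocks. Then there are $n/2$ blocks of size two, each contributing $-1$ to $\chi(\det M)$, which proves (A2).

If $t=0$, the $i$th block is equivalent over $\Q_2$ to $\mathrm{diag}(2,2d_i)$, where $d_i\in\{-1,3\}$ is its determinant. Its Hasse invariant is $(2,2d_i)_2=(2,d_i)_2$. Since $(d_i,d_{i'})_2=-1$ for all $i,i'$, formula (\ref{sum}) gives (A3). $\Box$

\head{Lemma 3.4}

Let $U$ be a subspace of $H_b$, and let $F$ be the orthogonal projection of $\Q^b$ onto $U$. If $\theta F$ is $p$-even, then $U$ is $\theta$-admissible at $p$.

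\head{Proof} : We may assume $U\neq0$. Let the columns of $X$ form a $\Z$-basis of $U\cap\Z^b$, and put $M=X'X$. An integer vector with sum zero has an even sum of squares, so $M$ is $p$-even. Since $U\cap\Z^b$ is a direct summand of the group $\Z^b$, there is an integer matrix $Y$ with $X'Y=I$. Now $F=XM^{-1}X'$, and so $\theta M^{-1}=Y'(\theta F)Y$ is $p$-even too. Apply Lemma 3.3. $\Box$

\section{\textbf{The main result and applications}}

By Lemma 2.2, the only obstacle to applying Lemma 3.4 to an eigenspace is the term $sJ$. When $s$ has a denominator, this term can be removed by passing to $V^0$.

\head{Theorem 4.1}

Let $V$ be an eigenspace, of dimension $h$, of a weighted s.r.g. with $b$ vertices and gap $\theta$. Let $s=\theta h/b$, and let $p$ be a prime.

(i) If $s\in2\Z_p$, then $V$ is $\theta$-admissible at $p$.

(ii) If $1/s\in2\Z_p$, then $V^0$ is $\theta$-admissible at $p$.

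\noindent Here $V^0$ has dimension $h-1$, and
\begin{equation}\label{V0}\delta(V^0)=hb\,\delta(V),\qquad \epsilon_p(V^0)=(hb,-\delta(V))_p\,\epsilon_p(V).\end{equation}

\head{Proof} : Write $\theta E=sJ+C$ as in Lemma 2.2. In case (i) this matrix is $p$-even, and Lemma 3.4 applies.

Let $z$ be the first column of $E$. Then $z\in V$, $z'z=E_{11}=h/b$, and $z'u=u_1$ for all $u\in V$. So $V$ is the orthogonal sum of $V^0$ and $\Q z$, which gives (\ref{V0}). The projection onto $V^0$ is $F=E-zz'/E_{11}$. Therefore
\begin{eqnarray*}
\theta F_{ij}&=&s+C_{ij}-\frac{(s+C_{1i})(s+C_{1j})}{s}\\
&=&C_{ij}-C_{1i}-C_{1j}-\frac1s\,C_{1i}C_{1j}.
\end{eqnarray*}
In particular, $\theta F_{ii}=-2C_{1i}-C_{1i}^2/s$. Thus $\theta F$ is $p$-even in case (ii), and Lemma 3.4 applies again. $\Box$

\medskip
For odd $p$, at least one of the two cases always occurs. By Lemma 2.2(b), the same is true for $p=2$ when $\theta$ is odd. Taking $V=V_\sigma$, we obtain the promised information on $\delta(G)$ and $\epsilon_p(G)$. We now come to the main result. For a quasi-symmetric design, $\mu$ should be taken to be the defect.

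\head{Theorem 4.2}

Let $D$ be a non-symmetric $2-(v,k,\lambda)$ design of order $\nu$, with $b$ blocks, whose intersection numbers are all congruent modulo $\mu$. Put $l=v-k$, $\theta=\nu/\mu$ and $s=kl/(\mu v)$, and let $\alpha_p,\beta_p$ be as in Lemma 3.1. Then $\theta$ is an integer, the conclusions of Theorem 1.1 hold for the weighted block graph $G$ of $D$, and the parameters satisfy the following conditions.

\begin{itemize}
\item[(a)] Let $p$ be an odd prime not dividing $\theta$. If $\ord_p(s)\geq0$, then $\ord_p(\nu^{v-1}v)$ is even and $\alpha_p=1$. If $\ord_p(s)<0$, then $\ord_p(\nu^vkl)$ is even and $\beta_p=1$.
\item[(b)] If $v$ is even and $8\nmid\theta$, then $\ord_2(kl)\equiv b\pmod2$.
\item[(c)] If $v$ is even and $4\nmid\theta$, then $b$ is even. The odd part of $kl$ is then congruent modulo $4$ to $1$ if $b\equiv\theta\equiv2\pmod4$, and to $v-1$ otherwise.
\item[(d)] If $v\equiv3\pmod4$ and $4\nmid\theta$, then $4\nmid b$.
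\item[(e)] Let $\theta$ be odd. If $v$ is odd, then $\ord_2(\nu)$ is even or $v\equiv\pm1\pmod8$. If $v$ is even, then $\beta_2=(-1)^{\binom{v/2-1}{2}}(2,kl)_2$.
\end{itemize}

\head{Proof} : We use Theorem 2.3 and Lemma 3.1 throughout. Write $\delta=\delta(G)$, so that $\delta=\nu^{v-1}bv$ and $\delta(V_\rho)=b\delta$. Formula (\ref{sum}), applied to $\Q^b=V_\rho\oplus(\Q\one\oplus V_\sigma)$, gives
$$\alpha_p=(-1,b\delta)_p\,(b,\delta)_p\,\epsilon_p(G).$$
On the other hand, substituting $bv\delta$ for $\nu^{v-1}$ in the definition of $\alpha_p$ gives
$$\alpha_p=(-1,\nu)_p^{\binom{v-1}{2}}(\nu,v)_p\,(b\delta,v)_p.$$
Comparing the two yields the conclusions of Theorem 1.1.

Part (a) is Theorem 4.1 for $V=V_\rho$ and odd $p$. In the rest of the proof, ``admissible'' means $\theta$-admissible at $2$, and we may assume that $t:=\ord_2(\theta)\leq2$. Recall that
$$s=s(V_\rho)=\frac{\theta(v-1)}{b},\qquad s(V_\sigma)=\frac{\theta g}{b},\qquad g=b-v.$$

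First let $v$ be even, so that $\ord_2(s)=t-\ord_2(b)$. There are three cases.

\emph{Case 1: $\ord_2(b)>t$.} Then $b$ is even, and $V_\rho^0$ is admissible by Theorem 4.1(ii). It has dimension $v-2$ and discriminant $kl$. So (A1) gives (b), and (A3) gives (e). Since $(-1)^{(v-2)/2}\equiv v-1\pmod4$, (A2) gives (c).

\emph{Case 2: $\ord_2(b)<t$.} Then $V_\rho$ is admissible by Theorem 4.1(i). Its dimension is odd, so (A2) forces $t=2$, and only (b) needs proof. By (A1), $\ord_2(\nu v)$ is odd. By (\ref{order}), $\ord_2(b)+\ord_2(kl)$ is therefore odd. As $\ord_2(b)$ is $0$ or $1$, this is (b).

\emph{Case 3: $\ord_2(b)=t$.} Lemma 2.2(b) shows that $t\geq1$. Hence $b$ and $g$ are even, and $V_\sigma$ is admissible by Theorem 4.1(i). By (\ref{order}), $\delta=\nu bv=(v-1)kl$ modulo squares. So (A1) gives (b). If $t=1$, then $b\equiv\theta\equiv2\pmod4$ and $(-1)^{g/2}=(-1)^{(v-2)/2}=\chi(v-1)$. Thus (A2) says that $\chi(kl)=1$, which is (c).

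Now let $v$ be odd, so that $\delta=bv$. Suppose $t\leq1$ and $4\mid b$. Then $g$ is odd and $\ord_2(s(V_\sigma))<0$, so $V_\sigma^0$ is admissible. By (\ref{V0}), it has dimension $g-1$ and discriminant $gv$. Hence (A2) gives $\chi(gv)=(-1)^{(g-1)/2}=\chi(g)$, that is, $v\equiv1\pmod4$. This proves (d).

Finally, let $v=2j+1$ and $t=0$. The space $V_\rho^0$ has odd dimension, so it is not admissible. By Theorem 4.1(ii) and Lemma 2.2(b), we must have $\ord_2(s)>0$, and so $V_\rho$ is admissible. Condition (A3) reads
$$(\nu,(-1)^jv)_2\,(-1,v)_2=(-1)^{\binom j2}(2,v)_2.$$
Since $(-1,v)_2=(-1)^j$ and $(2,v)_2=(-1)^{\binom{j+1}{2}}$, this means $(\nu,(-1)^jv)_2=1$. But $(-1)^jv\equiv1\pmod4$, so this symbol equals $(2,v)_2^{\ord_2(\nu)}$. This completes the proof of (e). $\Box$

\medskip
In Theorem 4.2, the value of the discriminant was supplied by the design. For suitable gaps, the local information in Theorem 4.1 can already be inconsistent without any design.

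\head{Theorem 4.3}

Consider an integral s.r.g., or more generally a weighted s.r.g., on $b$ vertices. Suppose that its gap $\theta$ is divisible neither by $4$ nor by any prime $p\equiv3\pmod4$. Let $h$ be either of the multiplicities $f,g$, and write $\theta h/b=P/Q$ with coprime positive integers $P,Q$.

(a) If $P$ is even, then $Q\equiv h+1\pmod4$.

(b) If $Q$ is even, then $P\equiv h\pmod4$.

\head{Proof} : Let $V$ be the corresponding eigenspace, and let $p\equiv3\pmod4$ be a prime, so that $p\nmid\theta$. If $p\nmid Q$, then $\ord_p\,\delta(V)$ is even by Theorem 4.1(i). If $p\mid Q$, then Theorem 4.1(ii) and (\ref{V0}) show that $\ord_p\,\delta(V)$ has the parity of $\ord_p(h/b)=-\ord_p(Q)$. In both cases $\ord_p\,\delta(V)\equiv\ord_p(Q)\pmod2$. As $\delta(V)$ is positive, (\ref{chi}) gives
$$\chi(\delta(V))=\chi(Q).$$

If $P$ is even, then $V$ is $\theta$-admissible at $2$. By (A2), $h$ is even and $\chi(Q)=(-1)^{h/2}$. Since $Q$ is odd, this is (a).

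If $Q$ is even, then $V^0$ is $\theta$-admissible at $2$. By (A2) and (\ref{V0}), $h$ is odd and
$$(-1)^{(h-1)/2}=\chi(h/b)\,\chi(Q)=\chi(P/\theta)=\chi(P).$$
Since $P$ is odd, this is (b). $\Box$

\head{Application 1 : Small quasi-symmetric designs.} Each row of Table 1 is a feasible parameter set in the sense of \cite{Bagchi}.

\head{Corollary 4.4}

No quasi-symmetric 2-design has the parameters of a row of Table 1.

\head{Proof} : The last column names a part of Theorem 4.2 which fails. $\Box$

\begin{table}[ht]
\centering
\caption{Quasi-symmetric designs excluded by Theorem 4.2}
\medskip
\begin{tabular}{ccccccccc}
\hline
$v$&$k$&$\lambda$&$\lambda_1$&$\lambda_2$&$b$&$\theta$&$kl$&part\\
\hline
60&30&58&14&18&236&15&$2^2\cdot225$&(c)\\
70&10&6&0&2&322&20&$2^3\cdot75$&(b)\\
76&26&52&6&10&456&26&$2^2\cdot325$&(c)\\
76&30&116&10&14&760&46&$2^2\cdot345$&(c)\\
76&36&42&16&20&190&12&$2^5\cdot45$&(b)\\
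78&26&100&6&10&924&52&$2^3\cdot169$&(b)\\
78&28&216&8&12&1716&100&$2^3\cdot175$&(b)\\
84&28&54&8&12&498&28&$2^5\cdot49$&(b)\\
91&36&56&12&16&364&22&$2^2\cdot495$&(d)\\
92&26&100&6&10&1288&66&$2^2\cdot429$&(c)\\
\hline
\end{tabular}
\end{table}

\medskip
In the second row, the blocks through a point would be the points of a $2-(46,6,1)$ design. So this row also follows from the computer search in \cite{HTJL}. We know of no earlier proof for the other nine rows. They all have defect $4$, so no odd prime divides the defect, and Theorem 1.2 is satisfied because $4\mid\nu$.

\head{Application 2 : Pseudo-Steiner block graphs.} The Steiner graph $S_n(m)$ is the block graph of a $2-(mn-m+1,n,1)$ design. For $n$ even and $m$ odd, Corollary 4.7 of \cite{Bagchi} says that a quasi-symmetric design with such a block graph has square defect. It is pointed out there that this fails for graphs which merely have the parameters of $S_n(m)$: there is a $2-(28,12,11)$ design of defect $2$, with $n=4$ and $m=9$. The 2-adic part of the assertion does survive when $m\not\equiv1\pmod8$.

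\head{Corollary 4.5}

Let $n$ be even and let $m\equiv3,5$ or $7\pmod8$. If the block graph of a quasi-symmetric 2-design of defect $\mu$ has the parameters of $S_n(m)$, then $\ord_2(\mu)$ is even.

In particular, for $n\equiv2\pmod4$ there is no
$$2-\left(n(4n^2-6n+3),\ n(2n-1),\ 4n^2-1\right)$$
design with intersection numbers $n$ and $3n-2$.

\head{Proof} : By Theorem 2.3, we have $\theta=m-1$, $v=n+(n-1)\theta$ and $b=mv/n$. Thus $b/m=1+(n-1)\theta/n$, and this lies in $\Z_2$. It follows that $1\leq\ord_2(n)\leq\ord_2(\theta)\leq2$, and that $b$ is even precisely when $\ord_2(n)=\ord_2(\theta)$. So $\ord_2(n\theta)\equiv b\pmod2$. By (\ref{order}), $kl=\mu n(n-1)\theta$. The first assertion now follows from Theorem 4.2(b).

The displayed parameters give $\mu=2(n-1)$, $\sigma=-n$ and $\theta=2n(2n-1)$. With $m=\theta+1$, they also give $v=mn-m+1$ and $b=mv/n$. So the block graph has the parameters of $S_n(m)$. For $n\equiv2\pmod4$, we have $m\equiv5\pmod8$ and $\ord_2(\mu)=1$, a contradiction. $\Box$

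\medskip
The displayed parameters are feasible for all $n\geq2$. For $n=3$ they are realized by the points and 3-dimensional flats of $PG(5,2)$.

\head{Application 3 : Strongly regular graphs.} Table 2 lists some small parameter sets with gap $10$ or $13$. The multiplicities are written as exponents.

\head{Corollary 4.6}

No strongly regular graph has the parameters of a row of Table 2.

\head{Proof} : The listed values of $h$ and $P/Q$ contradict Theorem 4.3. $\Box$

\begin{table}[ht]
\centering
\caption{Some strongly regular graphs excluded by Theorem 4.3}
\medskip
\begin{tabular}{lccccc}
\hline
$(b,a,c,d)$&$\rho^f$&$\sigma^g$&$\theta$&$h$&$P/Q$\\
\hline
$(75,32,10,16)$&$2^{56}$&$(-8)^{18}$&10&18&$12/5$\\
$(76,30,8,14)$&$2^{57}$&$(-8)^{18}$&10&57&$15/2$\\
\hline
$(96,35,10,14)$&$3^{63}$&$(-7)^{32}$&10&32&$10/3$\\
$(105,40,15,15)$&$5^{48}$&$(-5)^{56}$&10&48&$32/7$\\
$(112,36,10,12)$&$4^{63}$&$(-6)^{48}$&10&48&$30/7$\\
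$(120,34,8,10)$&$4^{68}$&$(-6)^{51}$&10&51&$17/4$\\
$(120,35,10,10)$&$5^{56}$&$(-5)^{63}$&10&56&$14/3$\\
$(133,32,6,8)$&$4^{76}$&$(-6)^{56}$&10&56&$80/19$\\
$(176,25,0,4)$&$3^{120}$&$(-7)^{55}$&10&55&$25/8$\\
$(209,52,15,12)$&$8^{76}$&$(-5)^{132}$&13&76&$52/11$\\
$(235,52,9,12)$&$5^{140}$&$(-8)^{94}$&13&94&$26/5$\\
$(300,26,4,2)$&$6^{117}$&$(-4)^{182}$&10&117&$39/10$\\
$(352,26,0,2)$&$4^{208}$&$(-6)^{143}$&10&143&$65/16$\\
\hline
\end{tabular}
\end{table}

\medskip
The first two rows are theorems of Azarija and Marc \cite{AM} and of Bondarenko, Prymak and Radchenko \cite{BPR}. To our knowledge the other eleven were open; compare \cite{Brouwer}. The last row begins an infinite series.

\head{Corollary 4.7}

Let $u\equiv5\pmod8$ be a positive integer all of whose prime factors are $\equiv1\pmod4$. Then there is no s.r.g. of degree $u^2+1$ with $c=0$ and $d=2$.

\head{Proof} : Such a graph has eigenvalues $-1\pm u$, gap $2u$, and
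$$b=\frac{(u^2+u+2)(u^2-u+2)}{2},\qquad g=\frac{u^2+1}{2}\cdot\frac{u^2-u+2}{2}.$$
For $h=g$, we get the coprime integers $P=u(u^2+1)/2$ and $Q=(u^2+u+2)/2$. Here $Q$ is even, $P\equiv1\pmod4$ and $g\equiv3\pmod4$, contrary to Theorem 4.3(b). $\Box$

\head{Application 4 : Generalized quadrangles.} The collinearity graph of a generalized quadrangle of order $(q,q^*)$ is an s.r.g. with
$$b=(q+1)(qq^*+1),\quad \rho=q-1,\quad \sigma=-q^*-1,\quad g=\frac{q^2(qq^*+1)}{q+q^*},$$
and the dual quadrangle has order $(q^*,q)$; see \cite[Chapter 1]{PT}.

\head{Corollary 4.8}

Suppose that a generalized quadrangle of order $(q,q^*)$ exists, and that $q$ or $q^*$ is $\equiv3\pmod4$. Then $q+q^*$ is divisible by $4$ or by a prime $p\equiv3\pmod4$.

\head{Proof} : By duality, we may assume $q\equiv3\pmod4$. Suppose the conclusion fails, so that Theorem 4.3 applies with $\theta=q+q^*$. Since $\theta g/b=q^2/(q+1)$, it gives $g\equiv q^2\equiv1\pmod4$. However,
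$$g=q^3-\frac{q^2(q^2-1)}{\theta}.$$
The last term is a multiple of $4$, because $8\mid q^2-1$ and $4\nmid\theta$. Hence $g\equiv3\pmod4$, a contradiction. $\Box$

\medskip
This excludes the orders $(10,15)$, $(15,35)$ and $(14,51)$, as well as $(2\cdot5^j,3\cdot5^j)$ for every $j\geq1$. All of them satisfy the classical conditions $q+q^*\mid qq^*(q+1)(q^*+1)$, $q^*\leq q^2$ and $q\leq(q^*)^2$.

\head{Remark.} For one given block graph whose invariants are known, conditions (a)--(e) exclude nothing beyond Theorem 1.1. What they add is that they treat all graphs with the given parameters at once.

The hypotheses on $\theta$ cannot simply be dropped. The $2-(28,12,11)$ design mentioned above has $\theta=8$, $b=63$ and $kl=2^6\cdot3$, so Theorem 4.2(b) fails for $\theta=8$. Next, there is a $2-(66,6,1)$ design \cite{Denniston}, and there is a $2-(66,30,29)$ design with intersection numbers $12,15$ \cite{BMW}. Both block graphs have parameters $(143,72,36,36)$ and gap $12$. The orders are $12$ and $36$, so by Lemma 3.1 the discriminants differ by the factor $3$. Thus the parameters need not determine the parity of $\ord_p\,\delta(G)$ for an odd prime $p\mid\theta$, nor $\chi(\delta(G))$ when $4\mid\theta$. Finally, the $3\times3$ and $4\times4$ lattice graphs, with $h=4$ and $h=6$, show that Theorem 4.3 fails for the gaps $3$ and $4$.

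\head{Question :} Theorem 4.3 says nothing about the parameters $(99,14,1,2)$ and $(3250,57,0,1)$, whose gaps are $7$ and $15$. Can the local structure of these graphs be used to compute their invariants at the primes dividing the gap?

\end{document}
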